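\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\one}{\mathbf1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ecirc}{\circ^\sharp}
\newcommand{\etimes}{\otimes^\sharp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kong and Zheng that a modular tensor category is the Drinfeld center of its self-enrichment. Both the objects and the hom objects of this center are read off from a single lemma. The same calculation proves their generalization, without the structure theory of braided fusion categories.
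\end{abstract}

\title{Drinfeld center of self-enriched categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Enrichment over a monoidal category goes back to Eilenberg and Kelly \cite{EK}. When the base is braided, one can also speak of enriched {\em monoidal} categories \cite{BM,MP}. The basic example is the self-enrichment $\CB^\sharp$ of a rigid braided category $\CB$. Kong and Zheng \cite{KZ} introduced a Drinfeld center in this setting and computed $Z(\CB^\sharp)$. It follows from their computation that every modular tensor category is an enriched Drinfeld center, although it need not be an ordinary one. Kong, Yuan, Zhang and Zheng \cite{KYZZ} later generalized this work and gave the center a universal property, in a 2-categorical framework where the base is allowed to vary.

The definition of the center has two clauses, one for objects and one for hom objects. In \cite{KZ} they lead to two different diagrams of coevaluations, braidings with dual objects and transposed half-braidings, which are solved separately. We observe that the two clauses become the {\em same} square once the half-braiding in the first is inverted. For $\CB^\sharp$, this square is solved by cancelling one common factor (see Lemma \ref{lem:key}). Applying the lemma to $b_{z,-}^{-1}$ gives the objects, and applying it to $c_{-,z}$ gives the hom objects. This proves \cite[Theorem 4.7 and Corollary 4.9]{KZ} (see Theorem \ref{thm:self} and Corollary \ref{cor:mtc}).

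The same cancellation proves the generalization \cite[Theorem 5.3]{KZ}, with no diagram chase through units and counits (see Theorem \ref{thm:general}). It also shows that the hom objects of the center are transparent whenever the base is rigid and the central functor is strong monoidal (see Proposition \ref{prop:transparent}). This replaces the two structure theorems on which \cite[Corollary 5.4]{KZ} rests, namely full faithfulness of braided functors out of a nondegenerate category \cite[Corollary 3.26]{DMNO} and M\"uger's factorization theorem \cite[Theorem 3.13]{DGNO}. As a result, that corollary holds without assuming the enriched category to be semisimple, rigid or indecomposable (see Corollary \ref{cor:fusion}).

Computing with mates of morphisms $w\to\CC^\sharp(x,y)$ is the method of Morrison and Penneys \cite{MP}, and is close to Kock's description of enrichment by tensorial strength \cite{Ko}. Passing to adjoint diagrams and specializing one object to the unit both occur in \cite{KZ}, and our identification of the hom objects in Theorem \ref{thm:general} is essentially the one given there. From the literature we take only the definitions and the two constructions of enriched monoidal categories that appear in the statements. The results \cite[Proposition 4.3 and Theorem 4.4]{KZ} on arbitrary enriched monoidal categories are not used; what we need of them is checked directly for the categories at hand.

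\section{Enriched monoidal categories}

Throughout, $\CB$ is a braided monoidal category with unit $\one$ and braiding $c$. We suppress associators and unitors, shorten $x\otimes y$ to $xy$ for objects, and write $1_x$ or $1$ for ordinary identity morphisms.

\smallskip

A {\em monoidal category $\CC^\sharp$ enriched over $\CB$} has hom objects $\CC^\sharp(x,y)\in\CB$, identities $\id_x:\one\to\CC^\sharp(x,x)$, and composition and tensor product morphisms
$$
\CC^\sharp(y,z)\otimes\CC^\sharp(x,y)\to\CC^\sharp(x,z), \qquad
\CC^\sharp(x,x')\otimes\CC^\sharp(y,y')\to\CC^\sharp(xy,x'y').
$$
The axioms are listed in \cite[Definition 2.1]{MP} and \cite[Definition 2.3]{KZ}. Given morphisms $f:u\to\CC^\sharp(x,x')$ and $g:v\to\CC^\sharp(y,y')$ in $\CB$, these two operations produce
$$
g\ecirc f: vu\to\CC^\sharp(x,y') \quad(\text{if } y=x'), \qquad
f\etimes g: uv\to\CC^\sharp(xy,x'y').
$$
The morphisms $\one\to\CC^\sharp(x,y)$, with $\ecirc$ and $\etimes$, form the {\em underlying monoidal category} $\CC$.

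\begin{exam} \label{exam:self}
Let $\CB$ be rigid, with evaluations $\ev_x:x^*x\to\one$. Its {\em self-enrichment} $\CB^\sharp$ (\cite[Section 2.3]{MP}, in the conventions of \cite{KZ}) has the objects of $\CB$ and the hom objects $\CB^\sharp(x,y)=yx^*$. The identities are the coevaluations, the composition is $1\otimes\ev_y\otimes1:zy^*yx^*\to zx^*$, and the tensor product is
$$1\otimes c_{x^*,y'y^*}:\ x'x^*y'y^*\to x'y'y^*x^*=(x'y')(xy)^*.$$
\end{exam}

The {\em mate} of $f:w\to\CB^\sharp(x,y)$ is $\hat f=(1_y\otimes\ev_x)\circ(f\otimes1_x):wx\to y$. Taking mates is a bijection $\CB(w,yx^*)\simeq\CB(wx,y)$. For $f$ and $g$ with sources $u$ and $v$ as above, Example \ref{exam:self} reads
\begin{equation} \label{eqn:mates}
\begin{gathered}
\widehat{\id_x}=1_x, \qquad \widehat{g\ecirc f}=\hat g\circ(1_v\otimes\hat f), \\
\widehat{f\etimes g}=(\hat f\otimes\hat g)\circ(1_u\otimes c_{x,v}^{-1}\otimes1_y).
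\end{gathered}
\end{equation}
The first two formulas are immediate. The third follows from
$$(1_v\otimes\ev_x)\circ(c_{x^*,v}\otimes1_x)=(\ev_x\otimes1_v)\circ(1_{x^*}\otimes c_{x,v}^{-1}),$$
which is the naturality of $c_{-,v}$ with respect to $\ev_x$. The case $u=v=\one$ of \eqref{eqn:mates} identifies the underlying monoidal category of $\CB^\sharp$ with $\CB$.

\section{Drinfeld center}

From now on, as in \cite{KZ}, we assume that $\CB$ has equalizers and that every family of subobjects of an object has an intersection (a wide pullback). This holds in any fusion category.

Let $\CC^\sharp$ be a monoidal category enriched over $\CB$. We write objects of the ordinary center $Z(\CC)$ as pairs $(z,b_z)$, with half-braiding $b_{z,a}:za\to az$. Given morphisms $\gamma_x:xz\to zx$ and $\gamma_y:yz\to zy$ in $\CC$, consider the square
\begin{equation} \label{diag:square}
\raisebox{2em}{\xymatrix@C=6em{
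  \CC^\sharp(x,y) \ar[r]^-{\id_z\etimes-} \ar[d]_{-\etimes\id_z} & \CC^\sharp(zx,zy) \ar[d]^{-\ecirc\gamma_x} \\
  \CC^\sharp(xz,yz) \ar[r]^-{\gamma_y\ecirc-} & \CC^\sharp(xz,zy).
}}
\end{equation}
We say that $f:w\to\CC^\sharp(x,y)$ {\em commutes with $\gamma$} if it equalizes the two paths:
\begin{equation} \label{eqn:commute}
\gamma_y\ecirc(f\etimes\id_z)=(\id_z\etimes f)\ecirc\gamma_x.
\end{equation}

\begin{defn}[{\cite[Definitions 4.1 and 4.2]{KZ}}] \label{def:center}
The {\em Drinfeld center} $Z(\CC^\sharp)$ consists of the following data.
\begin{itemize}
\item Its objects are those $(z,b_z)\in Z(\CC)$ for which $b_z$ is an enriched natural transformation. That is, for all $f:w\to\CC^\sharp(x,y)$,
\begin{equation} \label{eqn:natural}
b_{z,y}\ecirc(\id_z\etimes f)=(f\etimes\id_z)\ecirc b_{z,x}.
\end{equation}
\item The hom object $Z(\CC^\sharp)(x,y)$ is the intersection, over all $z\in\CC$, of the equalizers of \eqref{diag:square} with $\gamma_x=b_{x,z}$ and $\gamma_y=b_{y,z}$.
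\item The identities, composition and monoidal structure are restricted from $\CC^\sharp$, and the braiding is $b_{x,y}$.
\end{itemize}
\end{defn}

Compose \eqref{eqn:natural} with $b_{z,y}^{-1}$ on the left and $b_{z,x}^{-1}$ on the right. The result is \eqref{eqn:commute} for $\gamma=b_{z,-}^{-1}$. So the first two clauses take the same form:
\begin{itemize}
\item[(O)] $(z,b_z)$ is an object of $Z(\CC^\sharp)$ if and only if every $f$ commutes with $b_{z,-}^{-1}$;
\item[(H)] $f:w\to\CC^\sharp(x,y)$ factors through $Z(\CC^\sharp)(x,y)$ if and only if $f$ commutes with $b_{-,z}$ for every $z$.
\end{itemize}

An {\em inverse half-braiding} for $z$ is a natural isomorphism $\gamma_a:az\to za$ such that $\gamma_{aa'}=(\gamma_a\otimes1_{a'})\circ(1_a\otimes\gamma_{a'})$. Examples are $b_{z,-}^{-1}$ and, in $\CB$, the family $c_{-,z}$.

\begin{lem} \label{lem:key}
Let $\CB$ be rigid, let $\gamma$ be an inverse half-braiding for $z\in\CB$, and let $f:w\to\CB^\sharp(x,y)$. If $\gamma_w=c_{z,w}^{-1}$, then $f$ commutes with $\gamma$. The converse holds when $f$ is a monomorphism.
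\end{lem}

\begin{proof}
By \eqref{eqn:mates}, the mate of the left side of \eqref{eqn:commute} is $\gamma_y\circ(\hat f\otimes1_z)$, which equals $(1_z\otimes\hat f)\circ\gamma_{wx}$ by naturality. So the mates of the two sides are
$$
(1_z\otimes\hat f)\circ(\gamma_w\otimes1_x)\circ(1_w\otimes\gamma_x)
\quad\text{and}\quad
(1_z\otimes\hat f)\circ(c_{z,w}^{-1}\otimes1_x)\circ(1_w\otimes\gamma_x).
$$
Cancel $1_w\otimes\gamma_x$. What remains are the mates of $(1_z\otimes f)\circ\gamma_w$ and $(1_z\otimes f)\circ c_{z,w}^{-1}$, viewed as morphisms $wz\to zyx^*=\CB^\sharp(x,zy)$. Thus $f$ commutes with $\gamma$ exactly when these two morphisms agree. If $f$ is a monomorphism then so is $1_z\otimes f$, because $z\otimes-$ is right adjoint to $z^*\otimes-$.
\end{proof}

We call $w\in\CB$ {\em transparent} if $c_{w,z}=c_{z,w}^{-1}$ for all $z\in\CB$.

\begin{thm} \label{thm:self}
Let $\CB$ be rigid. The objects of $Z(\CB^\sharp)$ are the pairs $(z,c_{z,-})$ with $z\in\CB$, and $Z(\CB^\sharp)(x,y)$ is the largest transparent subobject of $\CB^\sharp(x,y)$.
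\end{thm}

\begin{proof}
Take $\gamma=b_{z,-}^{-1}$ in Lemma \ref{lem:key}. Since every $w$ is a hom object, $w=\CB^\sharp(\one,w)$, condition (O) holds if and only if $b_{z,w}=c_{z,w}$ for all $w$.

Now take $\gamma=c_{-,z}$. By (H), a subobject $w$ of $\CB^\sharp(x,y)$ is contained in $Z(\CB^\sharp)(x,y)$ if and only if $c_{w,z}=c_{z,w}^{-1}$ for all $z$.
\end{proof}

\begin{rem} \label{rem:restrict}
By (H) and the first half of Lemma \ref{lem:key}, every morphism from a transparent object to $\CB^\sharp(x,y)$ factors through $Z(\CB^\sharp)(x,y)$. The unit and tensor products of transparent objects are transparent. Hence all the structure morphisms of $\CB^\sharp$ do restrict to $Z(\CB^\sharp)$, as Definition \ref{def:center} requires, and the two have the same underlying monoidal category $\CB$.
\end{rem}

Suppose that $\CB$ is a braided fusion category over $\C$, and let $\CV\subset\CB$ be the full subcategory of finite direct sums of $\one$. The functor $\CB(\one,-)$ is a braided monoidal equivalence from $\CV$ to finite-dimensional vector spaces. So a (braided) monoidal category enriched over $\CB$ with hom objects in $\CV$ amounts to a $\C$-linear (braided) monoidal category with finite-dimensional hom spaces, namely its underlying category. We regard such linear categories, $\CB$ among them, as enriched over $\CB$ in this way.

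One says that $\CB$ is {\em nondegenerate} if every transparent simple object is isomorphic to $\one$. Modular tensor categories have this property. Direct summands of transparent objects are transparent, so in a nondegenerate $\CB$ all transparent objects lie in $\CV$.

\begin{cor} \label{cor:mtc}
For a nondegenerate braided fusion category $\CB$, there is an equivalence $Z(\CB^\sharp)\simeq\CB$ of braided monoidal categories enriched over $\CB$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:self}, the hom objects of $Z(\CB^\sharp)$ lie in $\CV$ and its braiding is $c$. Its underlying monoidal category is $\CB$ by Remark \ref{rem:restrict}.
\end{proof}

\section{A generalization}

We now drop rigidity and let $\CB$ act on another monoidal category $\CC$. Let $\bar\CB$ denote $\CB$ with the reversed braiding $\bar c_{u,v}=c_{v,u}^{-1}$. Let $\psi:\bar\CB\to Z(\CC)$ be a braided oplax monoidal functor, with structure morphisms $\delta_{u,v}:\psi(uv)\to\psi(u)\psi(v)$. We assume that $\psi(\one)\to\one$ is invertible, and treat it as an identity. Write $\phi(w)\in\CC$ for the object underlying $\psi(w)$, and $\sigma_{w,z}:\phi(w)z\to z\phi(w)$ for its half-braiding.

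Assume also that each functor $\phi(-)\otimes x:\CB\to\CC$ has a right adjoint $[x,-]$. The {\em mate} of $f:w\to[x,y]$ is now the corresponding morphism $\hat f:\phi(w)x\to y$.

\begin{const}[\cite{MP}, {\cite[Construction 5.1]{KZ}}] \label{const:canonical}
The enriched monoidal category $\CC^\sharp$ has the objects of $\CC$ and the hom objects $[x,y]$. Its operations are given by
\begin{equation} \label{eqn:mates2}
\begin{gathered}
\widehat{\id_x}=1_x, \qquad
\widehat{g\ecirc f}=\hat g\circ(1\otimes\hat f)\circ(\delta_{v,u}\otimes1_x), \\
\widehat{f\etimes g}=(\hat f\otimes\hat g)\circ(1\otimes\sigma_{v,x}\otimes1_y)\circ(\delta_{u,v}\otimes1_{xy})
\end{gathered}
\end{equation}
for $f:u\to[x,x']$ and $g:v\to[y,y']$, with $y=x'$ in the formula for $g\ecirc f$. (In \cite{KZ} these formulas are stated when $f$ and $g$ are identities of hom objects. The general case follows by naturality of $\delta$ and $\sigma$.) The underlying monoidal category of $\CC^\sharp$ is $\CC$.
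\end{const}

The morphisms $\delta_{\one,w}$, $\delta_{w,\one}$ and $\sigma_{\one,z}$ are identities. So for $f:w\to[x,y]$, the mate of \eqref{eqn:commute} is
\begin{equation} \label{eqn:commute2}
\gamma_y\circ(\hat f\otimes1_z)=(1_z\otimes\hat f)\circ(\sigma_{w,z}\otimes1_x)\circ(1\otimes\gamma_x).
\end{equation}
If $\gamma$ is an inverse half-braiding for $z$, the left side equals $(1_z\otimes\hat f)\circ(\gamma_{\phi(w)}\otimes1_x)\circ(1\otimes\gamma_x)$. We cancel $1\otimes\gamma_x$ as in Lemma \ref{lem:key}, and find that $f$ commutes with $\gamma$ if and only if
\begin{equation} \label{eqn:key2}
(1_z\otimes\hat f)\circ(\gamma_{\phi(w)}\otimes1_x)=(1_z\otimes\hat f)\circ(\sigma_{w,z}\otimes1_x).
\end{equation}

The {\em centralizer} $\bar\CB'$ is the full braided monoidal subcategory of $Z(\CC)$ formed by the objects $(z,b_z)$ with $b_{z,\phi(w)}^{-1}=\sigma_{w,z}$ for all $w\in\CB$.

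\begin{thm} \label{thm:general}
For $\CC^\sharp$ as in Construction \ref{const:canonical}, the underlying category of $Z(\CC^\sharp)$ is $\bar\CB'$, and $Z(\CC^\sharp)(x,y)$ represents the functor $w\mapsto Z(\CC)(\psi(w)\otimes x,y)$ on $\CB^\op$.
\end{thm}

\begin{proof}
Take $\gamma=b_{z,-}^{-1}$. If $(z,b_z)\in\bar\CB'$, then \eqref{eqn:key2} holds for every $f$. Conversely, \eqref{eqn:key2} for $x=\one$, $y=\phi(w)$ and $\hat f=1$ reads $b_{z,\phi(w)}^{-1}=\sigma_{w,z}$. By (O), the objects of $Z(\CC^\sharp)$ are those of $\bar\CB'$.

Now take $\gamma=b_{-,z}$. The half-braiding of $\psi(w)\otimes x$ is $(\sigma_{w,z}\otimes1)\circ(1\otimes b_{x,z})$. So \eqref{eqn:commute2} holds for all $z$ exactly when $\hat f$ is a morphism $\psi(w)\otimes x\to y$ in $Z(\CC)$. By (H), taking mates restricts to a natural bijection
$$\CB(w,Z(\CC^\sharp)(x,y))\simeq Z(\CC)(\psi(w)\otimes x,y).$$
The right sides of \eqref{eqn:mates2} are morphisms in $Z(\CC)$ whenever $\hat f$ and $\hat g$ are, so the structure of $\CC^\sharp$ restricts to $Z(\CC^\sharp)$. Setting $w=\one$ identifies the underlying category with $\bar\CB'$, together with its tensor product and braiding.
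\end{proof}

\begin{prop} \label{prop:transparent}
If $\CB$ is rigid and $\psi$ is strong monoidal, then all hom objects of $Z(\CC^\sharp)$ are transparent in $\CB$.
\end{prop}

\begin{proof}
Let $f:w\to[x,y]$ be the inclusion of $w=Z(\CC^\sharp)(x,y)$. Fix $v\in\CB$, and put $z=\phi(v)$ and $\gamma=\sigma_{v,-}^{-1}$. Since $x,y\in\bar\CB'$, we have $\gamma_x=b_{x,z}$ and $\gamma_y=b_{y,z}$. So $f$ commutes with $\gamma$ by (H), and \eqref{eqn:key2} holds.

We suppress the isomorphisms $\delta$. As $\psi$ is braided, $\gamma_{\phi(w)}=\phi(c_{w,v})$ and $\sigma_{w,z}=\phi(c_{v,w}^{-1})$. For $h:wv\to vw$, put $N(h)=(1_z\otimes\hat f)\circ(\phi(h)\otimes1_x)$. Then \eqref{eqn:key2} says that $N(c_{w,v})=N(c_{v,w}^{-1})$, and it remains to see that $N(h)$ determines $h$.

By duality, $h$ is determined by $h'=(\ev_v\otimes1_w)\circ(1_{v^*}\otimes h)$, and hence by $f\circ h'$, because $f$ is a monomorphism. The mate of $f\circ h'$ is
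$$\hat f\circ(\phi(h')\otimes1_x)=(\phi(\ev_v)\otimes1_y)\circ(1_{\phi(v^*)}\otimes N(h)),$$
which depends only on $N(h)$.
\end{proof}

The last step is the usual argument behind the projection formula for internal homs (compare \cite[Section 7.9]{EGNO}).

\begin{cor} \label{cor:fusion}
Let $\CB$ be a nondegenerate braided fusion category. Let $\CC$ be a $\C$-linear monoidal category with finite-dimensional hom spaces, for instance an indecomposable multi-fusion category. Let $\psi:\bar\CB\to Z(\CC)$ be a $\C$-linear braided strong monoidal functor. Then $\CC^\sharp$ is defined, and $Z(\CC^\sharp)\simeq\bar\CB'$ as braided monoidal categories enriched over $\CB$.
\end{cor}

\begin{proof}
The right adjoints exist: $[x,y]=\bigoplus_i\CC(\phi(i)x,y)\otimes_\C i$, where $i$ runs over representatives of the simple objects of $\CB$. The hom objects of $Z(\CC^\sharp)$ lie in $\CV$ by Proposition \ref{prop:transparent}, and its underlying braided monoidal category is $\bar\CB'$ by Theorem \ref{thm:general}.
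\end{proof}

\begin{rem}
Semisimplicity of $\CB$ served only to construct $[x,y]$ and to place the transparent objects in $\CV$. Corollaries \ref{cor:mtc} and \ref{cor:fusion} therefore remain true for any braided finite tensor category $\CB$ whose transparent objects are direct sums of $\one$, provided in the second case that the right adjoints $[x,-]$ exist.
\end{rem}

\end{document}
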